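\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}[1]{{}^{*}{#1}}
\newcommand{\td}{\operatorname{tr.d.}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\red}[1]{\medskip\noindent\textbf{Reduction #1.}}

\begin{document}
\title{Zero Sets of Iterated Exponential Polynomials in $\C$ and in Zilber's Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming Schanuel's Conjecture, we describe the zeros of an arbitrary iterated exponential polynomial in a field of finite transcendence degree, and even in the closure of such a field under exponentiation and algebraic operations. We deduce an Identity Theorem for sets of algebraic numbers, the algebraic independence of almost all zeros of an irreducible exponential sum up to a finite symmetry group, and the existence of generic solutions for equations with iterated exponentials.
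\end{abstract}

\noindent AMS 2020 {\it Mathematics subject classification:} 03C60, 11D61, 11J81, 11U09.

\section{Introduction}

The exponential fields of Zilber \cite{zilber} satisfy Schanuel's Conjecture (SC) by construction, and he conjectured that the canonical one of size continuum is isomorphic to $\C$. One can test this by asking whether the zeros of exponential polynomials behave in his fields as analysis says they do in $\C$. A theorem derived algebraically from (SC) serves both sides: it holds outright in Zilber fields, and conditionally in $\C$.

D'Aquino, Macintyre and Terzo proved such a theorem in \cite[Theorem 4.1]{DMT}. If $f(z)=\sum\lambda_je^{\mu_jz}$ vanishes on an infinite set of finite transcendence degree, then $f$ has a factor $1-ae^{\mu z}$. In particular, when $f$ is irreducible, any infinite set of its zeros has infinite transcendence degree. They asked whether G\"unayd\i n's theorem on rational zeros \cite{gun} survives when exponentiation is iterated, and they posed a second problem about torsion points of abelian varieties.

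Several other classes of functions have been treated under (SC). Shkop \cite{shkop} allows iteration, but requires both the coefficients and the zeros to be algebraic. Mantova \cite{mantova}, extending Marker \cite{marker}, proved that $p(z,e^z)$ has finitely many zeros in any field of finite transcendence degree if $p$ is irreducible and involves both variables. The related problem of common zeros (Shapiro's Conjecture) was recently settled under (SC) for polynomial coefficients by D'Aquino and Eterovi\'c \cite{DE}, and for polynomial exponents by Yao \cite{yao}. D'Aquino, Fornasiero and Terzo found generic solutions of certain iterated equations \cite{DFT1}, and generic exponential points on varieties over $\Qb$ with dominant projections \cite{DFT2}. Bays \cite{bays} gives a reduction of the general problem of generic points which does not use the Zilber--Pink conjecture.

Here we extend the theorem of \cite{DMT} to {\it all} exponential polynomials in one variable, with any coefficients and any number of iterations (Theorem \ref{main}). At the same time we weaken its hypothesis: the zeros need only be obtainable from a finite set by exponentiation and algebraic operations. The result comes from an inequality in several variables (Theorem \ref{ax}), which has the shape of Ax's theorem \cite{ax} but concerns sequences of numbers. We then answer both questions of \cite{DMT} (Sections \ref{rational} and \ref{algebraic}). For the irreducible polynomials of \cite{DMT} we replace infinite transcendence degree by a sharp statement: apart from finitely many, the zeros are algebraically independent modulo a finite cyclic group of symmetries (Theorem \ref{indep}). Finally, we remove the restriction to $\Qb$ from \cite{DFT2}, which solves under (SC) the problem of generic solutions raised in \cite{DFT1} (Corollary \ref{generic}).

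Our main debt is to \cite{mantova}, where some of the ideas are credited to G\"unayd\i n and Zannier. The use of unit equations over function fields, of bounded denominators, of the specialization of $2\pi i$ to $0$, and of heights all appear there for the single equation $p(z,e^z)=0$. We recast these steps as parts of one induction, which works in every dimension and through every level of iteration. The treatment of coefficients of small height follows Laurent \cite{laurent}, and elementary extensions of exponential fields were used for related purposes in \cite{KZ}. We have seen only extracts of the preprints \cite{bays} and \cite{DE}, so we cannot exclude some overlap with them, particularly for linear exponents and in Section \ref{dominant}.

\section{Exponential fields and diophantine tools}

We keep the terminology of \cite{DMT}. An $LEC$-field is an algebraically closed field $K$ of characteristic $0$ with a surjective homomorphism $x\mapsto e^x$ from $(K,+)$ to $K^\times$, whose kernel is $\omega\Z$ for some $\omega\neq0$. (In $\C$, $\omega=2\pi i$.) It is an $LECS$-field if moreover

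\smallskip
\noindent({\bf SC}) $\td_\Q(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})\geq n$ for all $\Q$-linearly independent $x_1,\dots,x_n\in K$.

\smallskip
\noindent From now on $K$ is an $LECS$-field, and we mark with (SC) the statements which depend on this axiom. Vector spaces are over $\Q$ unless we say otherwise.

Put $R_0=K[z]$, and let $R_{d+1}$ be the ring of functions on $K$ generated by $R_0$ and the $e^g$ with $g\in R_d$. An {\it exponential polynomial} is an element of some $R_d$. Every nonzero $f\in R_{d+1}$ can be written as
\begin{equation}\label{poly}
f(z)=P_1(z)e^{g_1(z)}+\dots+P_N(z)e^{g_N(z)},
\end{equation}
with $0\neq P_j\in K[z]$, $g_j\in R_d$, and $g_i-g_j$ nonconstant for $i\neq j$. Its zero set is $Z(f)$. We write $\cE$ for the ring of sums $\sum\lambda_je^{\mu_jz}$ with $\lambda_j,\mu_j\in K$. Then $\cE[z]$ is the group ring of $(K,+)$ over $K[z]$, and its units are the $ce^{\mu z}$ with $c\neq0$.

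Call a finite set $T\subseteq R_d$ {\it closed} if $z\in T\subseteq K[z,e^t:t\in T]$. By adding subterms, any finite subset of $R_d$ can be enlarged to a closed one. The same definitions apply in several variables.

\begin{defini}
For $S\subseteq K$, let $S^{EA}$ be the least algebraically closed subfield of $K$ which contains $S$ and is closed under exponentiation. A subset of $K$ is small if it lies in $S^{EA}$ for some finite $S$.
\end{defini}

Sets of finite transcendence degree are small. So is $\{e,e^e,e^{e^e},\dots\}$, which has infinite transcendence degree.

\begin{defini}
Let $A'\subseteq A$ be finite-dimensional subspaces of an exponential field, and $L$ a subfield containing $e^{A'}$. We say that $A/A'$ is free over $L$ if the exponentials of a basis of $A$ modulo $A'$ are algebraically independent over $L$.
\end{defini}

An equivalent condition is that elements of $A$ which are pairwise incongruent modulo $A'$ have $L$-linearly independent exponentials. Indeed, after dividing the basis by a common denominator, these exponentials are distinct Laurent monomials in the exponentials of the basis, up to factors in $L^\times$. We use both forms.

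For a finite-dimensional space $C\subseteq K$, let $k_C$ be the algebraic closure of $\Q(C,e^C)$, and put $\delta(C)=\td_\Q k_C-\dim C$. The space $C$ is {\it strong} if $\delta(B)\geq\delta(C)$ for all finite-dimensional $B\supseteq C$. The following facts are standard (see \cite{zilber}, \cite{kirby}).

\begin{lemma}\label{strong}
(SC) Every finite set lies in a strong space. If $C$ is strong, then:
\begin{enumerate}
\item[(i)] for finite-dimensional $B\supseteq C$ we have $\td_{k_C}(B,e^B)\geq\dim B/C$, and $B$ is strong if equality holds;
\item[(ii)] if also $B\subseteq k_C$, then $B$ is strong and $B/C$ is free over $k_C$;
\item[(iii)] $C^{EA}$ is the union of a chain of strong spaces $C=C_0\subseteq C_1\subseteq\cdots$ with $C_j\subseteq k_{C_{j-1}}$.
\end{enumerate}
\end{lemma}

\pf Since $\delta\geq0$, it attains a minimum on the spaces containing a given finite set. Part (i) restates the definition, and (ii) follows from it. For (iii), enumerate the countable field $C^{EA}$, and obtain $C_j$ by adjoining to $C_{j-1}$ the first element of $k_{C_{j-1}}\setminus C_{j-1}$. Each element of each $k_{C_j}$ is eventually included, so the union is an algebraically closed field, closed under exponentiation. \qed

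\medskip
We need three results on the equation
\begin{equation}\label{unit}
a_1\gamma_1+\dots+a_s\gamma_s=0\qquad(s\geq2).
\end{equation}
A vanishing sum is {\it non-degenerate} if no proper nonempty subsum vanishes. The first result is due to Evertse, Schlickewei and Schmidt.

\begin{thm}[\cite{ESS}]\label{ess}
Let $\Gamma\leq K^\times$ have finite rank. There is $D=D(s,\Gamma)$ such that, for any $a_i\in K^\times$, equation (\ref{unit}) has at most $D$ non-degenerate solutions in $\Gamma^s$ with $\gamma_s=1$.
\end{thm}

The second is the theorem of Evertse and Zannier, applied to the group $(\Qb^\times\Gamma)^{s-1}$.

\begin{thm}[\cite{EZ}]\label{ez}
Let $\Gamma\leq K^\times$ have finite rank, and fix $s$. As (\ref{unit}) runs over all non-degenerate relations with $a_i\in\Qb^\times$ and $\gamma_i\in\Gamma$, the ratios $\gamma_i/\gamma_j$ fall into finitely many cosets of $\Qb^\times$.
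\end{thm}

The third is a well-known consequence of the Subspace Theorem. Let $h$ be the absolute logarithmic height (see \cite{BG}).

\begin{lemma}\label{height}
Let $F$ be a number field and let $\Gamma\leq F^\times$ be finitely generated. There is $c=c(s,F,\Gamma)$ such that every non-degenerate relation (\ref{unit}) with $a_i\in F^\times$ and $\gamma_i\in\Gamma$ satisfies
$h(\gamma_i/\gamma_j)\leq c\,(1+\sum_l h(a_l))$.
\end{lemma}

\pf Choose a finite set $S$ of places, including the infinite ones, so that $\Gamma$ consists of $S$-units. Normalize the absolute values so that $h(X)=\sum_v\log\max_i\|X_i\|_v$ on $\mathbb P^{s-1}(F)$. By \cite[Theorem 1]{evertse}, only finitely many points $X$ have $S$-integral coordinates such that $\sum X_i=0$ is non-degenerate and $\sum_i\sum_{v\in S}\log\|X_i\|_v\leq\frac12h(X)$.

The denominator of $a_i$ is at most $\exp([F:\Q]h(a_i))$, so we may assume that the $a_i$ are algebraic integers. For $X_i=a_i\gamma_i$ we have $\sum_{v\in S}\log\|X_i\|_v\leq h(a_i)$. Hence $h(X)\leq2\sum h(a_i)+O(1)$. Finally, $h(\gamma_i/\gamma_j)\leq h(X)+h(a_i)+h(a_j)$. \qed

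\medskip
We use ultrapowers to avoid passing repeatedly to subsequences. Given an ultrafilter, $\up S$ denotes the ultrapower of a set $S$, and $x_\nu$ the components of $x\in\up S$. Thus $\up K$ is an algebraically closed exponential field extending $K$. For every subfield $k\subseteq K$, the fields $K$ and $\up k$ are linearly disjoint over $k$, as one sees componentwise. By transitivity of linear disjointness we get:

\smallskip
\noindent({\bf LD}) If $k\subseteq L\subseteq\up k$ are fields, then elements of $\up k$ which are linearly independent over $L$ remain so over the compositum $KL$.

\smallskip
An ultrafilter on a set $X$ gives a {\it diagonal element} $\alpha\in\up X$, the class of the identity map. If $X$ is Zariski dense in an irreducible variety, some ultrafilter on $X$ contains the traces of all nonempty open sets, and then $\alpha$ is a generic point over $K$. We also use the following form of compactness: if every ultrafilter on $X$ contains a member of a family $\mathcal F$, then finitely many members of $\mathcal F$ cover $X$.

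\section{Examples of zero sets}\label{examples}

Some zeros of (\ref{poly}) are present for purely formal reasons.

\begin{defini}
Take a partition of $\{1,\dots,N\}$ and constants $c_j\in K^\times$ such that $\sum_{j\in I}c_jP_j=0$ in $K[z]$ for every block $I$. The set
$$\{a\in K:\ e^{g_i(a)-g_j(a)}=c_i/c_j\ \mbox{ whenever $i,j$ are in the same block}\}$$
is called a trivial family of $f$.
\end{defini}

Each block of (\ref{poly}) sums to zero on such a set, so trivial families lie in $Z(f)$. The following examples show what a general theorem can be expected to say.

\begin{enumerate}
\item The function $e^{\omega z}+e^{\omega z^2}-2$ has $\Z$ as a trivial family. Since $Y_1^q+Y_2^q-2$ is irreducible for all $q\geq1$, these zeros do not come from a binomial factor. So trivial families must take the place of the divisibility statement of \cite{DMT}.

\item The function $e^{\omega e^z}-1$ vanishes on the small set of all $a\log2+b\log3$ with $a,b\in\mathbb N$. So logarithms of algebraic numbers have a special role.

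\item Schanuel's Conjecture cannot be dropped. As $p$ ranges over the primes, the families $(1,2\pi i,\exp(1/p))$ and $(1,2\pi i,-\log p)$ are each linearly independent over $\Q$. Let $\phi$ be a $\Q$-linear automorphism of $\C$ taking the first to the second, and put $E=\exp\circ\,\phi$. Then $(\C,E)$ is an $LEC$-field. The nonzero function $E(E(z))-z$ has no trivial family, and yet it vanishes at $1/p$ for every prime $p$.
\end{enumerate}

\section{Results about small sets of zeros}\label{general}

In this section we fix
\begin{enumerate}
\item a strong space $C\subseteq K$ containing $\omega$, and the field $\Omega=C^{EA}$;
\item a chain $(C_j)$ as in Lemma \ref{strong}(iii), with $k_j=k_{C_j}$;
\item an ultrafilter.
\end{enumerate}
Every small set lies in such an $\Omega$. By enlarging $C$, we can also arrange that finitely many given exponential polynomials are {\it defined over} $\Omega$, that is, built with constants from $\Omega$ only. They then map $\Omega$ to itself.

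We use the following notation.
\begin{enumerate}
\item[(i)] $\Lambda=\{x\in\Omega:e^x\in\Qb\}$. This is a subspace of $C$, since $e^x\notin k_{j-1}$ for $x\in C_j\setminus C_{j-1}$.
\item[(ii)] $\ell_0=\omega,\ell_1,\dots,\ell_\rho$ is a basis of $\Lambda$, and $M=\sum_{j=0}^\rho\Z\ell_j$. By (SC) the $\ell_j$ are algebraically independent.
\item[(iii)] $F$ is the number field generated by $e^{\ell_1},\dots,e^{\ell_\rho}$. These numbers are multiplicatively independent.
\item[(iv)] $\cN=K+\up M$. This is a vector space, because $\up M=M+q\,\up M$ for every integer $q\geq1$.
\item[(v)] $\cL=K(\up\Q)$. It contains $\up B$ for every finite-dimensional $B\subseteq K$. Hence it contains $\cN$, $\up F$ and $e^{\cN}$.
\end{enumerate}

Let $A\subseteq\up\Omega$ be a finite-dimensional space, and put
$$r(A)=\dim\big(A/\{x\in A:e^x\in K\}\big).$$
Our aim is to prove that $\td_K(A,e^A)>r(A)$ unless $A\subseteq K$. We say that $A$ {\it splits} over a subfield $L$ of $\up K$ if there is a proper subspace $A'$ such that $A/A'$ is free over $L(A,e^{A'})$. In that case
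\begin{equation}\label{split}
\td_L(A,e^A)=\td_L(A,e^{A'})+\dim A/A'.
\end{equation}
The first three reductions show that {\it $A$ splits over $\cL$ whenever $A\not\subseteq\cN$}.

\red1 Suppose that $A\not\subseteq\up C_j$ for all $j\in\mathbb N$. For $x\in\Omega$ let $\lambda(x)$ be the least $j$ with $x\in C_j$. The maximum $J$ of $\lambda$ on a basis of $A$ is an infinite element of $\up{\mathbb N}$, and it bounds $\lambda$ on $A$. Let $A'$ be the proper subspace $\{x\in A:\lambda(x)<J\}$, and let $L\subseteq\up\Omega$ be the ultraproduct of the fields $k_{J_\nu-1}$. Then $L$ contains $A$, $e^{A'}$ and $\up\Q$. It contains $\Omega$ because $J$ is infinite.

If finitely many elements of $A$ are pairwise incongruent modulo $A'$, then for almost all $\nu$ their components lie in $C_{J_\nu}$ and are pairwise incongruent modulo $C_{J_\nu-1}$. By Lemma \ref{strong}(ii), their exponentials are linearly independent over $L$. By (LD) with $k=\Omega$, they remain so over $KL\supseteq\cL(A,e^{A'})$. So $A$ splits over $\cL$.

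\red2 Suppose that $A\subseteq\up C_j$ for some $j\in\mathbb N$, but $A\not\subseteq K+\up\Lambda$. Put $A'=A\cap(K+\up\Lambda)$. The field $K(\up\Qb)$ contains $\cL(A,e^{A'})$, and we claim that $A/A'$ is free over it.

If not, we have a nontrivial linear relation among $e^{x_1},\dots,e^{x_s}$, where the $x_i\in A$ are pairwise incongruent modulo $A'$. After clearing denominators it becomes
$$\sum_{i,l}a_{il}\,\kappa_l\,e^{x_i}=0,$$
where the $a_{il}\in\up\Qb$ are not all zero and the $\kappa_l\in K$ are linearly independent over $\Qb$. Discard the zero terms and take a minimal nonempty vanishing subsum. The $\kappa_l$ are also linearly independent over $\up\Qb$, so this subsum involves two indices $i\neq i'$.

Apply Theorem \ref{ez} to the group generated by $e^{C_j}$ and the $\kappa_l$. It shows that, for almost all $\nu$, the exponentials of the elements $x_{i,\nu}-x_{i',\nu}$ lie in a single coset of $\Qb^\times$. These elements then lie in a single coset of $\Lambda$. Thus $x_i-x_{i'}\in A'$, a contradiction.

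\red3 Suppose that $A\subseteq K+\up\Lambda$ but $A\not\subseteq\cN$. Put $A'=A\cap\cN$, so that $\cL(A,e^{A'})=\cL$. If $A/A'$ is not free over $\cL$, then by subtracting constants we find $x_1,\dots,x_s\in\up\Lambda$, pairwise incongruent modulo $\cN$, whose exponentials are linearly dependent over $\cL$. By (LD) with $k=\Qb$, they are dependent over $\Qb(\up\Q)$, and therefore over $\up F'$ for some number field $F'\supseteq F$. Taking $s$ minimal, we obtain for almost all $\nu$ a non-degenerate relation (\ref{unit}) with $a_i\in F'$ and $\gamma_i=e^{x_{i,\nu}-x_{s,\nu}}$.

The group $\Gamma=e^\Lambda$ consists of all algebraic numbers having a positive power in $e^M$. So it has finite rank, and it is stable under $\operatorname{Gal}(\Qb/F')$. Every conjugate of $(\gamma_1,\dots,\gamma_s)$ over $F'$ is a non-degenerate solution of the same equation. By Theorem \ref{ess}, the degree $b$ of $\gamma_1$ over $F'$ is bounded independently of $\nu$.

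A power of $\gamma_1$ lies in $F'$, so its norm to $F'$ is $\zeta\gamma_1^b$ for a root of unity $\zeta\in F'(\gamma_1)$. The degree of $\zeta$ is bounded, and hence so is its order. Thus $\gamma_1^q\in\Gamma\cap F'$ for some $q\geq1$ independent of $\nu$. Now $\Gamma\cap F'$ lies in a group of $S$-units, so it is finitely generated. Its preimage in $\Lambda$ is then finitely generated too, and lies in $\frac1{q'}M$ for some $q'$. We get $qq'(x_1-x_s)\in\up M$, so $x_1-x_s\in\cN$. This contradiction shows that $A$ splits over $\cL$.

\medskip
We record a consequence for later use.

\begin{lemma}\label{overL}
(SC) For finite-dimensional $A\subseteq\up\Omega$ we have
$$\td_{\cL}(A,e^A)\geq\dim A/(A\cap\cN).$$
The inequality is strict if $A\not\subseteq\cN$ and every element of $A\setminus\cN$ is transcendental over $\cL$.
\end{lemma}

\pf We may assume $A\not\subseteq\cN$, so that (\ref{split}) holds with $L=\cL$. Since $e^{\cN}\subseteq\cL$, freeness gives $A\cap\cN\subseteq A'$. The inequality follows by induction on $\dim A$, and so does its strict form if $A'\not\subseteq\cN$. If $A'\subseteq\cN$, the strict form follows from $\td_{\cL}(A)\geq1$. \qed

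\red4 Call $A\subseteq\up\Omega$ a {\it counterexample} if $A\not\subseteq K$ and $\td_K(A,e^A)\leq r(A)$. Suppose that there is one, and take $A$ of least dimension $n$.

No counterexample of dimension $n$ splits over $K$. Indeed, (\ref{split}) and the bound $r(A)\leq r(A')+\dim A/A'$ would give $\td_K(A,e^{A'})\leq r(A')$. Minimality would force $A'\subseteq K$, whence $r(A')=0$ and $A\subseteq K$.

Splitting over $\cL$ implies splitting over $K$, so $A\subseteq\cN$. Subtracting constants from a basis changes neither $K(A,e^A)$ nor $r(A)$. We may therefore assume that $A$ has a basis
$$x_i=\sum_{j=0}^\rho n_{ij}\ell_j\qquad(1\leq i\leq n,\ n_{ij}\in\up\Z).$$
We now remove the kernel. Put $x_i'=x_i-n_{i0}\omega$ and $y_i=e^{x_i}=e^{x_i'}$. Let $R\subseteq\up\Qb$ be the field generated over $\Qb$ by the $n_{ij}$ and the $y_i$. Since $R$ and $K$ are linearly disjoint over $\Qb$, a transcendence basis $(\tau_l)$ of $R/\Qb$ is also one of $KR/K$, and $R[\ell_0,\dots,\ell_\rho]$ is a polynomial ring over $R$. The $K$-derivations $\partial_l=\partial/\partial\tau_l$ of $KR$ map $R$ into $R$.

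By the Jacobian criterion, $\td_K(\bar x,\bar y)$ is the rank of the matrix with rows
$$\Big(\sum_{j=0}^\rho\ell_j\,\partial_ln_{ij}\Big)_l\quad\mbox{and}\quad(\partial_ly_i)_l\qquad(1\leq i\leq n).$$
Its entries lie in $R[\ell_0,\dots,\ell_\rho]$. Substituting $0$ for $\ell_0$ cannot increase the rank, and it produces the matrix belonging to $(\bar x',\bar y)$. Hence $\td_K(\bar x',\bar y)\leq r(A)$. Also $r(A)\geq\td_K(A)\geq1$, so some $y_i$, and with it $x_i'$, is outside $K$. Thus the $x_i'$ span a counterexample, necessarily of dimension $n$. So we may assume that all $n_{i0}=0$.

\red5 Put $M'=\sum_{j\geq1}\Z\ell_j$ and $\|\sum_{j\geq1}q_j\ell_j\|=\max_j|q_j|$. By multiplicative independence there are real constants $c_1,c_2>0$ with
\begin{equation}\label{norm}
c_1\|x\|\leq h(e^x)\leq c_2\|x\|\qquad(x\in M').
\end{equation}
The element $H=\max_i\|x_i\|$ of $\up{\mathbb N}$ is infinite, because $A\not\subseteq K$. Call $\xi\in\up{\mathbb R}$ {\it negligible} if $|\xi|\leq c\log H$ for some real $c$, and put
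$$A'=\{x\in A:\|x\|\mbox{ is negligible}\},\qquad L=\{a\in\up F:h(a)\mbox{ is negligible}\}.$$
Since $H$ is not negligible, $A'$ is a proper subspace. The set $L$ is a field containing $F$ and all the $n_{ij}$. By (\ref{norm}) it contains $e^x$ for $x\in A'\cap\up M'$. So all elements of $K(A,e^{A'})$ are algebraic over $KL$.

Choose a basis of $A$ modulo $A'$ among the $x_i$. As $A$ does not split over $K$, the exponentials of this basis are algebraically dependent over $KL$. By (LD) with $k=F$, they are dependent over $L$. This gives a non-degenerate relation $\sum_{i=1}^s a_ie^{u_i}=0$, with $a_i\in L^\times$ and with $u_i\in A\cap\up M'$ pairwise incongruent modulo $A'$. By Lemma \ref{height}, applied componentwise, $h(e^{u_1-u_2})$ is negligible. Then (\ref{norm}) gives $u_1-u_2\in A'$, a contradiction.

\medskip
So there is no counterexample. This proves the first part of the next theorem, and the second part is the first applied to a generic diagonal element.

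\begin{thm}\label{ax}
(SC) If $A\subseteq\up\Omega$ is finite-dimensional and $A\not\subseteq K$, then
$$\td_K(A,e^A)\geq r(A)+1.$$
Consequently, let $X\subseteq K$ be small, and let $W\subseteq G_a^n\times G_m^n$ be an irreducible variety of positive dimension in which the points $(\bar x,e^{\bar x})$ with $\bar x\in X^n$ are Zariski dense. Then $\dim W$ exceeds the dimension of the least coset of a subtorus containing the projection of $W$ to $G_m^n$.
\end{thm}

We can now prove the main result on zero sets.

\begin{thm}\label{main}
(SC) Let $f$ be any exponential polynomial, written as in (\ref{poly}). Every small subset $X$ of $Z(f)$, and in particular every subset of finite transcendence degree, is contained in the union of a finite set and finitely many trivial families of $f$.
\end{thm}

\pf Let $T$ be a closed set containing the $g_j$, and choose $\Omega\supseteq X$ over which $T$ is defined. By compactness it suffices to show that, for each nonprincipal ultrafilter on $X$, almost all elements of $X$ lie in one trivial family. The diagonal element $\alpha$ is transcendental over $K$. Let $A$ be the span of the $t(\alpha)$ for $t\in T$, so that $\alpha\in A\subseteq K[\alpha,e^A]$. Let $u_1,\dots,u_r$ be a basis of $A$ modulo $A_0=\{x\in A:e^x\in K\}$.

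The field $K(A,e^A)$ is algebraic over $K(\alpha,e^{u_1},\dots,e^{u_r})$. By Theorem \ref{ax}, these $r+1$ generators are algebraically independent over $K$. So $A/A_0$ is free over $K(\alpha)$.

Partition the indices $j$ according to the class of $g_j(\alpha)$ modulo $A_0$. In each block $I$ choose an index $j_I$, and write $e^{g_j(\alpha)}=c_je^{g_{j_I}(\alpha)}$ with $c_j\in K^\times$ for $j\in I$. From $f(\alpha)=0$ and freeness we get $\sum_{j\in I}c_jP_j(\alpha)=0$, and hence $\sum_{j\in I}c_jP_j=0$ in $K[z]$. These data define the required trivial family. \qed

\begin{cor}\label{linear}
(SC) Suppose that $Z(f)$ contains an infinite small set. Then each $P_j$ is a $K$-linear combination of the others. If $f\in\cE[z]$, then $f$ is divisible in $\cE[z]$ by some $1-ce^{\mu z}$ with $c\mu\neq0$, and so $f$ is reducible.
\end{cor}

\pf Some trivial family is infinite, which gives the first claim. Now let $g_j=\mu_jz$, and take two distinct points $a$ and $a+b$ of this family. For $i,j$ in the same block, $(\mu_i-\mu_j)b=m_{ij}\omega$ with $m_{ij}\in\Z$. Putting $u=e^{\omega(z-a)/b}$, we have $e^{(\mu_i-\mu_j)z}=(c_i/c_j)u^{m_{ij}}$. So the sum over each block is divisible by $1-u=(1-u^{1/2})(1+u^{1/2})$. \qed

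\medskip
Theorem 4.1 of \cite{DMT} is the case in which $f\in\cE$ and the set has finite transcendence degree.

\subsection{The case of rational points}\label{rational}

G\"unayd\i n \cite{gun} considered complex equations
\begin{equation}\label{many}
\sum_{j=1}^NP_j(z_1,\dots,z_m)\,e^{g_j(z_1,\dots,z_m)}=0,
\end{equation}
with $P_j$ polynomials and $g_j$ linear forms. He proved, without (SC), that the non-degenerate rational solutions have bounded denominators modulo the subspace of $\Q^m$ on which all the $g_j$ agree. Equivalently, the values of the $g_i-g_j$ at these solutions lie in a finitely generated group. The first open problem of \cite{DMT} asks for an extension to iterated exponentials, over $LEC$-fields or over Zilber fields. Example 3 of Section \ref{examples} rules out bounded denominators in general $LEC$-fields. For Zilber fields we have the following extension; see also Corollary \ref{identity}(ii).

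\begin{thm}
(SC) Let the $g_j$ in (\ref{many}) be arbitrary exponential polynomials over $K$. There is a finitely generated subgroup of $(K,+)$ which contains $g_i(\bar q)-g_j(\bar q)$ for all $i,j$ and all non-degenerate solutions $\bar q\in\Q^m$.
\end{thm}

\pf Take a closed set $T$ containing the $g_j$, and an $\Omega$ over which it is defined. Let $\bar\alpha\in\up\Q^m$ be the diagonal element of an ultrafilter on the set of non-degenerate solutions, and let $A$ be the span of $T(\bar\alpha)$. Then $A\subseteq\cL[e^A]$, so Lemma \ref{overL} shows that $A/(A\cap\cN)$ is free over $\cL$. Since $P_j(\bar\alpha)\in\cL$, non-degeneracy forces all the $g_j(\bar\alpha)$ to be congruent modulo $\cN$. So there are $c_{ij}\in K$ such that $g_i(\bar q)-g_j(\bar q)\in c_{ij}+M$ for almost all $\bar q$. By compactness, finitely many choices of $(c_{ij})$ account for all solutions. \qed

\section{Case of algebraic numbers}\label{algebraic}

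A trivial family is still defined by iterated exponentials. We now show that ordinary polynomials suffice to cover a small set of zeros. Sets of the form $Q^{-1}(\Z)$ also occur in Yao's description \cite{yao} of common zeros of elements of $R_1$.

\begin{thm}\label{cover}
(SC) Let $f$ be a nonzero exponential polynomial.
\begin{enumerate}
\item[(i)] Every small $X\subseteq Z(f)$ is covered by finitely many sets $p^{-1}(M)$, where each $p\in K[z]$ is nonconstant and $M$ is a finitely generated group of logarithms of algebraic numbers.
\item[(ii)] $Z(f)\cap\Qb$ is covered by finitely many sets $Q^{-1}(\Z)$, where each $Q\in\Qb[z]$ is nonconstant.
\end{enumerate}
\end{thm}

\pf Choose $\Omega\supseteq X$ over which $f$ is defined, and use the notation of Section \ref{general}. Let $\alpha$ be the diagonal element of an ultrafilter on $X$. For (i) it suffices, by compactness, to find a nonconstant $p\in K[z]$ with $p(\alpha)\in\cN$, since a constant can be absorbed into $p$. Suppose there is none. In particular $\alpha\notin K$.

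\smallskip
\noindent{\it Claim.} If $g\in R_d$ is defined over $\Omega$ and is not a polynomial, then $g(\alpha)$ is transcendental over $\cL(\alpha)$.

\noindent{\it Proof of the Claim.} We use induction on $d$, working only with functions built over $\Omega$. The case $d=0$ is vacuous. Assume the Claim for $d$. Then every nonconstant $t\in R_d$, polynomial or not, has two properties: $t(\alpha)\notin\cN$, and $t(\alpha)$ is transcendental over $\cL$ if $\alpha$ is.

Write $g\in R_{d+1}\setminus K[z]$ as in (\ref{poly}). Take a closed $T\subseteq R_d$ containing the $g_j$, and let $A$ be the span of $T(\alpha)$. Apply Lemma \ref{overL}, in its strict form if $\alpha$ is transcendental over $\cL$. In either case
$$\td_{\cL(\alpha)}(A,e^A)\geq\dim A/(A\cap\cN).$$
Since $A\subseteq\cL(\alpha,e^A)$, the space $A/(A\cap\cN)$ is free over the algebraic closure $L$ of $\cL(\alpha)$. The $g_j(\alpha)$ are pairwise incongruent modulo $\cN$, at least one of them is outside $\cN$, and the $P_j(\alpha)$ are nonzero elements of $L$. Hence $g(\alpha)\notin L$, which proves the Claim.

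\smallskip
So $f(\alpha)\neq0$, whether or not $f$ is a polynomial. This contradiction proves (i).

For (ii), apply (i) to $Z(f)\cap\Qb$. Extend $\ell_0,\dots,\ell_\rho$ to a basis $(\kappa)$ of $K$ over $\Qb$, and write each $p$ as $\sum_\kappa Q_\kappa\kappa$ with $Q_\kappa\in\Qb[z]$. Some $Q_\kappa$ is nonconstant. If $a\in\Qb$ and $p(a)\in M$, then all the $Q_\kappa(a)$ are integers. \qed

\medskip
Conversely, $Q_1^{-1}(\Z)\cup\dots\cup Q_s^{-1}(\Z)$ is the zero set of $\prod(e^{\omega Q_i}-1)$. So (ii) characterizes the sets of algebraic numbers on which a nonzero exponential polynomial can vanish, and the answer is the same in all $LECS$-fields.

\begin{cor}\label{identity}
(SC) Let $X$ be the set of algebraic zeros of a nonzero exponential polynomial.
\begin{enumerate}
\item[(i)] (Identity Theorem) Under every embedding of $\Qb$ in $\C$, the image of $X$ has no accumulation point.
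\item[(ii)] The elements of $X$ have bounded degree and a common denominator. In particular $X\cap\Q\subseteq\frac1q\Z$ for some $q\geq1$.
\item[(iii)] Every subset of $X$ of bounded height is finite.
\end{enumerate}
\end{cor}

\pf It is enough to treat one set $Q^{-1}(\Z)$. A nonconstant complex polynomial takes integer values at only finitely many points of a bounded set, which gives (i). A root $a$ of $Q-n$ has degree at most $\deg Q$ over the field of coefficients of $Q$. If $c$ is the leading coefficient of a positive integer multiple of $Q$ with integral coefficients, then $ca$ is an algebraic integer. This gives (ii), and (iii) follows from Northcott's theorem. \qed

\subsection{Torsion points of abelian varieties}

Roots of unity have height zero. The torsion points of an abelian variety $\mathcal A\subseteq\mathbb P^n$ over $\Qb$ have bounded height, since their N\'eron--Tate height vanishes (see \cite[Chapter 9]{BG}). Their affine coordinates $x_i/x_j$ therefore have bounded height too. So Corollary \ref{identity}(iii) answers the second open problem of \cite{DMT}, with iteration allowed.

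\begin{cor}
(SC) A nonzero exponential polynomial vanishes at only finitely many roots of unity, and at only finitely many affine coordinates of torsion points of $\mathcal A$.
\end{cor}

\section{Case of an irreducible polynomial}

Let $f=\sum_{j=1}^NP_j(z)e^{\mu_jz}$ be irreducible in $\cE[z]$, with $N\geq2$. This includes every irreducible element of $\cE$. Let $\Sigma_f$ be the group of invertible affine maps $\sigma(z)=az+b$ such that $f\circ\sigma$ is a unit multiple of $f$. It permutes $Z(f)$, and so it produces algebraic relations between zeros, such as $\alpha+\alpha'=0$ when $f$ is even. We show that, with finitely many exceptions, there are no others.

\begin{thm}\label{indep}
(SC) The group $\Sigma_f$ is cyclic of order at most $N$. For each subfield $k'\subseteq K$ of finite transcendence degree there is a finite set $Z_0$ such that zeros of $f$ outside $Z_0$, taken from distinct $\Sigma_f$-orbits, are algebraically independent over $k'$. In particular, for all finite $X\subseteq Z(f)$,
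$$\td_{k'}(X)\geq\frac{|X|-|Z_0|}{|\Sigma_f|}.$$
\end{thm}

\pf Suppose that $f(az+b)=ce^{\mu z}f(z)$. Then $w\mapsto aw-\mu$ permutes the $\mu_j$, and so it fixes their mean $\bar\mu$. Thus multiplication by $a$ permutes the $\mu_j-\bar\mu$, which leaves at most $N$ values for $a$. If $a=1$, then $\mu=0$ and $e^{\mu_jb}P_j(z+b)=cP_j(z)$ for all $j$. For $b\neq0$ this forces $e^{\mu_jb}=c$ and makes each $P_j$ constant. Up to a unit, $f$ would then be a polynomial in $e^{\omega z/b}$, and hence reducible. So $\sigma\mapsto a$ embeds $\Sigma_f$ in $K^\times$, which proves the first assertion.

Multiplying by a unit, we assume $\mu_1=0$. Let $b_1,\dots,b_n$ be a basis of the group generated by the $\mu_j$, and let $U$ be its $\Q$-span. Put
$$v(z)=(z,e^{b_1z},\dots,e^{b_nz})\in G=G_a\times G_m^n,$$
and write $f=P\circ v$. For every $q\geq1$, the element $P(z,Y_1^q,\dots,Y_n^q)$ is irreducible in $K[z,\bar Y^{\pm1}]$. So $P=0$ defines an irreducible variety $V\subseteq G$ of dimension $n$. It is not a coset of an algebraic subgroup: otherwise $P$ would be, up to a unit, either $z-c$ or a binomial $\bar Y^{\bar m}-c$, and both are excluded.

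Choose a strong $C$ such that $k=k_C$ contains $k'$, the $\mu_j$ and the coefficients of the $P_j$. The set $Z_0=Z(f)\cap k$ is finite by Corollary \ref{linear}.

Let $\alpha_1,\dots,\alpha_m$ be zeros which are algebraically independent over $k$. The $b_i\alpha_j$ are linearly independent modulo $C$. By Lemma \ref{strong}(i), the point $(v(\alpha_1),\dots,v(\alpha_m))$ is generic in $V^m$ over $k$, and
$$B=C+U\alpha_1+\dots+U\alpha_m$$
is strong. In particular, for a zero $\alpha\notin k$, the point $(\alpha,e^{\bar b\alpha/q})$ is generic over $k$ in the hypersurface $P(z,\bar Y^q)=0$. Hence
\begin{equation}\label{divides}
f\mbox{ divides every element of }k[z,e^{\mu z}:\mu\in U]\mbox{ which vanishes at }\alpha.
\end{equation}

Suppose now that $\alpha_0,\dots,\alpha_m$ are zeros outside $k$, from distinct orbits, forming a minimal algebraically dependent set over $k$. Then $m\geq1$. With $B$ as above we have $U\alpha_0\subseteq k_B$. Put $U'=\{\mu\in U:\mu\alpha_0\in B\}$. By Lemma \ref{strong}(ii), $(B+U\alpha_0)/B$ is free over $k_B$. So the nonzero subsum $f_1=\sum_{\mu_j\in U'}P_je^{\mu_jz}$ vanishes at $\alpha_0$, and $f$ divides $f_1$ by (\ref{divides}).

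It follows that $U'=U$. Otherwise, grade $\cE[z]$ by a linear form $K\to\Q$ vanishing on $U'$ but not on $U$. Then $f_1$ would be homogeneous and its factor $f$ would not, which is impossible in a domain graded by $\Q$.

From $U\alpha_0\subseteq B$ and the independence of $\alpha_1,\dots,\alpha_m$ we now get
$$\alpha_0=a_0+a_1\alpha_1+\dots+a_m\alpha_m,$$
where $a_j\in k$, $a_0U\subseteq C$, and $a_jU\subseteq U$ for $j\geq1$. By minimality $a_1,\dots,a_m$ are nonzero.

\smallskip
\noindent{\it Case 1: $m=1$.} Put $\sigma(z)=a_0+a_1z$. Then $f\circ\sigma$ belongs to the ring in (\ref{divides}) and vanishes at $\alpha_1$, so $f$ divides it. As $f\circ\sigma$ is irreducible, $\sigma\in\Sigma_f$. Thus $\alpha_0$ and $\alpha_1$ lie in the same orbit, a contradiction.

\smallskip
\noindent{\it Case 2: $m\geq2$.} If $a\in k^\times$ maps the lattice $\sum\Z b_i$ into itself, there is an isogeny $[a]$ of $G$ over $k$ with $[a]v(z)=v(az)$. Choose $q\geq1$ so that this applies to $qa_1,\dots,qa_m$. Write $G$ additively. We have $v(qa_0)\in G(k)$, so genericity gives
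$$v(qa_0)+[qa_1]V+\dots+[qa_m]V\subseteq[q]V.$$
All these images of $V$ are closed and irreducible of dimension $n$. Fixing a point in each summand with $j\geq3$, we see that $w+[qa_1]V$ does not depend on $w\in[qa_2]V$. So $[qa_2]V$ lies in a coset of the stabilizer of $[qa_1]V$, a group of dimension at most $n$. Hence $[qa_2]V$ is a coset, and therefore so is $V$. This is again a contradiction. \qed

\section{Case of a variety with dominant projection}\label{dominant}

Theorem \ref{ax} also gives information about points which are not assumed to lie in a small set. An {\it exponential point} is a point of the form $(\bar x,e^{\bar x})$.

\begin{thm}\label{nondense}
(SC) Let $V\subseteq G_a^n\times G_m^n$ be irreducible of dimension $n$, defined over a field $k'\subseteq K$ of finite transcendence degree. Suppose that $V$ projects dominantly to $G_m^n$, and that no nonzero integer linear form in the additive coordinates is constant on $V$. Then all exponential points of $V$ outside some proper closed subset are generic over $k'$.
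\end{thm}

\pf Take a strong $C\ni\omega$ with $k=k_C\supseteq k'$. If the non-generic exponential points are dense, an ultrafilter on them gives a point $(\bar x,e^{\bar x})\in V(\up K)$ which is generic over $K$.

The projection to $G_m^n$ is generically finite, so $\bar x_\nu$ is algebraic over $k(e^{\bar x_\nu})$ for almost all $\nu$. Let $B_\nu$ be the span of $C$ and $\bar x_\nu$. By Lemma \ref{strong}(i), $B_\nu/C$ is free over $k$, and
\begin{equation}\label{drop}
\dim B_\nu/C=\td_k(\bar x_\nu,e^{\bar x_\nu})<n.
\end{equation}
Let $A$ be the span of $\bar x$, and put $A_0=A\cap\up C$. The $e^{x_i}$ are algebraically independent over $K$, so $\dim A=n$ and $r(A_0)=\dim A_0$. Arguing componentwise, we see that $A/A_0$ is free over $\up k$, a field containing $A_0$ and $e^{A_0}$. Thus
$$n=\td_k(A,e^A)\geq\td_K(A_0,e^{A_0})+n-\dim A_0.$$
By Theorem \ref{ax} this forces $A_0=0$. So $(\bar x,e^{\bar x})$ is generic in $V$ over $\up k$.

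By (\ref{drop}) there is a relation $\bar m\cdot\bar x=c$ with $0\neq\bar m\in\up\Z^n$ and $c\in\up C$. Its coefficients lie in $\up k$, so it holds on all of $V(\up k)$. Then for almost all $\nu$ the form $\bar m_\nu$ is constant on $V$, contrary to the hypothesis. \qed

\medskip
For $n=1$ the next result is Mantova's \cite{mantova}, and over $\Qb$ it is the theorem of \cite{DFT2}. We write $e_j$ for the $j$th iterate of the exponential.

\begin{cor}\label{generic}
Assume (SC) for $\C$, and let $k'\subseteq\C$ be finitely generated.
\begin{enumerate}
\item[(i)] Every irreducible $V\subseteq\C^n\times(\C^\times)^n$ of dimension $n$, defined over $k'$ and with both projections dominant, has an exponential point generic over $k'$.
\item[(ii)] Let $p\in k'[X,Y_1,\dots,Y_n]$ be irreducible over $\C$ and involve both $X$ and $Y_n$. Then there is $a\in\C$ with $p(a,e_1(a),\dots,e_n(a))=0$ and $\td_{k'}(a,e_1(a),\dots,e_n(a))=n$.
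\end{enumerate}
\end{cor}

\pf Brownawell and Masser \cite{BM} proved that an irreducible subvariety of $\C^n\times(\C^\times)^n$ which projects dominantly to $\C^n$ has an exponential point. Given a nonzero regular function $\varphi$ on $V$, apply this in dimension $n+1$ to the variety defined by $(\bar x,\bar y)\in V$ and $y_{n+1}=\varphi(\bar x,\bar y)$, with $x_{n+1}$ unrestricted. We get an exponential point of $V$ at which $\varphi\neq0$. So exponential points are dense in $V$, and (i) follows from Theorem \ref{nondense}.

For (ii), apply (i) to the variety given by $p(x_1,y_1,\dots,y_n)=0$ and $x_{j+1}=y_j$ for $j<n$. Its two projections are dominant because $p$ involves $Y_n$ and $X$. \qed

\medskip
\noindent{\bf Open problem.} Does Theorem \ref{ax} remain true if $\Omega$ is also closed under logarithms? Our proof does not extend to this case, since it uses the freeness of each step of the chain $(C_j)$ and the finite dimension of $\Lambda$.

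\end{document}
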